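\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Modular square roots of small shifted primes]{Multilinear sums of Sali\'e sums and modular square roots of small shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
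Shparlinski and Xiao have shown that the solutions to $x^2\equiv ap+b \bmod q$, over primes $p\le P$, are equidistributed modulo a prime $q$ once $P\ge q^{3/4+\eps}$. For fixed nonzero $a$ and $b$ we reach the range $q^{\eps}\le P\le q$, at the cost of a bounded number of exceptional moduli for each $P$ and each prescribed accuracy. We also obtain a power saving for $P\ge q^{2/3+\eps}$, uniformly in $a$ and $b$, for almost all $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For an integer $r\ge1$, let $\Z_r$ be the residue ring modulo $r$. Put $\e(z)=\exp(2\pi iz)$, $\e_r(z)=\e(z/r)$ and
\[
K_{r,\lambda}(n)=\sum_{\substack{x\in\Z_r\\ x^2=n}}\e_r(\lambda x).
\]
These sums are real. For an odd prime $q\nmid\lambda n$, the sum $K_{q,\lambda}(n)$ is a normalised Sali\'e sum, see~\cite[Lemma~12.4]{IK}. The distribution of square roots of shifted primes is governed by
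\[
S_{a,b,\lambda}(P;q)=\sum_{p\le P}K_{q,\lambda}(ap+b).
\]
Shparlinski and Xiao~\cite[Theorem~2.11]{SX} have proved that
\begin{equation}\label{eq:SX}
|S_{a,b,\lambda}(P;q)|\le P^{7/9+o(1)}q^{1/6},\qquad q^{3/4}\le P\le q^{3/2},
\end{equation}
whenever $q\nmid a\lambda$. This is nontrivial for $P\ge q^{3/4+\eps}$.

The exponent $3/4$ is a familiar threshold. It appears for sums of general trace functions over primes in work of Fouvry, Kowalski and Michel~\cite{FKM}, and for bilinear sums in work of Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}. Shorter sums have been treated for $b=0$, where the square root respects the factorisations coming from combinatorial identities for primes, see~\cite{DKSZ,KSSZ}. In that case Shkredov, Shparlinski and Zaharescu~\cite{SSZ} reach $P\ge q^{1/2+\eps}$ for almost all $q$. For $b\ne0$ we know of no earlier result with an exponent below $3/4$, even for almost all $q$.

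Here we use no identity for primes, and factor the numbers $ap+b$ instead. When $b\neq0$, most of them have many prime factors of polynomial size, and we show that the resulting multilinear sums cancel in very short ranges. This gives the range $P\ge q^{\eps}$ with boundedly many exceptional moduli, a conclusion of the same type as in Linnik's theorem~\cite{Lin} on the least quadratic nonresidue.

\subsection{Set-up}
The letters $p$, $q$ and $\ell$ always denote primes. Following~\cite{SX}, let $\cR_{a,b}(P;q)$ be the multiset of solutions $x\in\{0,\ldots,q-1\}$ to the congruences
\[
x^2\equiv ap+b\bmod q,\qquad p\le P,
\]
and let $N_{a,b}(H,P;q)$ be the number of its elements in $[0,H)$. By a theorem of Karatsuba~\cite{Kar}, for every $\eps>0$ there is $\eta>0$ such that
\begin{equation}\label{eq:Kar}
\#\cR_{a,b}(P;q)=\pi(P)+O(P^{1-\eta})
\end{equation}
for $q\nmid ab$ and $q^{1/2+\eps}\le P\le q$.

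Implied constants, and the meaning of ``$P$ is large'', may depend on the parameters declared to be fixed.

\section{Main results}

\subsection{Bounds of sums with arbitrary weights}
We call $r$ a \emph{$(P,A)$-modulus} if $r\le P^A$ and $r$ is a prime or a product of two distinct primes, all of them at least $P$.

\begin{thm}\label{thm:multi}
Fix $A\ge1$ and a sequence $1>\sigma_0>\sigma_1>\cdots$ tending to $0$. Let $\cL_j$ be the set of primes in $(P^{\sigma_j},P^{\sigma_{j-1}}]$. There are an integer $J\ge2$ and $\eta>0$ such that, for large $P$,
\[
\left|\sum_{\ell_1\in\cL_1}\cdots\sum_{\ell_J\in\cL_J}
\frac{\alpha_1(\ell_1)\cdots\alpha_J(\ell_J)}{\ell_1\cdots\ell_J}
K_{r,\lambda}(k\ell_1\cdots\ell_J)\right|\le P^{-\eta},
\]
uniformly over $(P,A)$-moduli $r$, integers $k,\lambda$ with $\gcd(k\lambda,r)=1$ and complex weights with $|\alpha_j(\ell)|\le1$.
\end{thm}

The product $\ell_1\cdots\ell_J$ may be an arbitrarily small power of $r$. By comparison, Bourgain's theorem~\cite{Bou} on multilinear sums over arbitrary subsets of $\F_q$ requires the product of their sizes to exceed $q$.

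The next bound has an independent proof.

\begin{thm}\label{thm:aver}
Let $Q^{2/3}\le P\le Q$. For any complex weights with $|f(n)|\le1$ we have
\[
\frac1Q\sum_{Q<q\le2Q}\ \max_{\substack{a,b,\lambda\\ q\nmid a\lambda}}
\left|\sum_{n\le P}f(n)K_{q,\lambda}(an+b)\right|
\le P\left(\frac{Q^2}{P^3}\right)^{1/88}Q^{o(1)}.
\]
\end{thm}

\subsection{Sums over primes and square roots of shifted primes}
Our main result is the following.

\begin{thm}\label{thm:main}
For any $\eps,\delta\in(0,1)$ there are $C=C(\eps,\delta)$ and $\kappa=\kappa(\eps,\delta)>0$ with the following property. Let $P\ge2$, and let $a,b$ be integers with $1\le|a|,|b|\le P^{\kappa}$. Then
\[
|S_{a,b,\lambda}(P;q)|\le\delta\pi(P)
\]
for all pairs $(q,\lambda)$ with $q^{\eps}\le P\le q$ and $1\le\lambda<q$, apart from at most $C$ pairs.
\end{thm}

Letting $P$ vary costs only a logarithm in the number of exceptions.

\begin{cor}\label{cor:distr}
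Fix nonzero integers $a,b$ and $\eps,\delta\in(0,1)$. For all but $O(\log Q)$ primes $q\le Q$, the bounds
\[
|S_{a,b,\lambda}(P;q)|\le\delta\pi(P),\qquad
\left|N_{a,b}(H,P;q)-\frac Hq\#\cR_{a,b}(P;q)\right|\le\delta\pi(P)
\]
hold simultaneously for all $q^\eps\le P\le q$, $1\le\lambda<q$ and $1\le H\le q$.
\end{cor}

The size of $\cR_{a,b}(P;q)$ below the range of~\eqref{eq:Kar} is discussed in Remark~\ref{rem:count}. Since Theorem~\ref{thm:main} counts frequencies as well as moduli, it also saves a constant factor for \emph{every} $q$.

\begin{cor}\label{cor:every}
Fix nonzero integers $a,b$ and $\eps,\delta\in(0,1)$. There is $c=c(\eps,\delta)>0$ such that for every large prime $q$, all $q^\eps\le P\le q$ and all $1\le\lambda<q$,
\[
|S_{a,b,\lambda}(P;q)|\le\max\{\delta\pi(P),\ (1-c)\#\cR_{a,b}(P;q)\}.
\]
\end{cor}

Theorem~\ref{thm:aver} passes the exponent $3/4$ while keeping both the power saving and the full uniformity of~\eqref{eq:SX}.

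\begin{cor}\label{cor:power}
Fix $\eps>0$. There is $\eta>0$ such that, for $Q^{2/3+\eps}\le P\le Q$, all but $O(Q^{1-\eta})$ primes $q\in(Q,2Q]$ satisfy
\[
S_{a,b,\lambda}(P;q)\ll P^{1-\eta},\qquad
N_{a,b}(H,P;q)=\frac Hq\pi(P)+O(P^{1-\eta}),
\]
uniformly over $1\le H\le q$ and integers $a,b,\lambda$ with $q\nmid ab\lambda$.
\end{cor}

\begin{rem}
One expects that for large $P$ there are no exceptional pairs in Theorem~\ref{thm:main}. We do not prove this, and for a single prescribed modulus we do not extend the range of equidistribution given by~\eqref{eq:SX}. Our argument applies equally to any subset of the primes, including one selected by the sign of a given $K_{q,\lambda}(ap+b)$, so it cannot exclude all exceptions. It also uses compactness, and gives no explicit values of $C$ and $\kappa$.
\end{rem}

\section{A Pl\"unnecke-type inequality for dilates}

For $\cH\subseteq\Z_r$, we write $\cH^{(k)}$ for the $k$-fold sumset and $x\cH$ for the dilate by $x$. The set $\cH$ is a \emph{$D$-approximate group} if $0\in\cH=-\cH$ and $\cH^{(2)}$ is covered by at most $D$ translates of $\cH$. Then $\cH^{(k)}$ is covered by at most $D^{k-1}$ translates of $\cH$.

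\begin{lem}\label{lem:Plun}
Fix $A\ge1$, $\gamma>0$ and an integer $L\ge1$. There is $\eta>0$ such that the following holds for large $P$. Let $r\le P^A$, let $\cH\subseteq\Z_r$ be a $P^\eta$-approximate group, and let $\cX\subseteq\Z_r^*$ satisfy $1\in\cX$, $\#\cX\le L$ and
\[
\#\{h\in\Z_r:\ xh\in\cH^{(2)}\text{ for all }x\in\cX\}\ge P^{-\gamma}\#\cH .
\]
If $\xi$ is a sum of at most $L$ products $xx'$ with $x,x'\in\cX$, then
\[
\#\{h\in\cH^{(2)}:\ \xi h\in\cH^{(2)}\}\ge P^{-8\gamma}\#\cH .
\]
\end{lem}

It is essential below that the exponent $8\gamma$ does not depend on $L$. The proof adapts the argument of Petridis~\cite{Pet}, a version of which for vector spaces is due to Lecouvey~\cite{Lec}. In place of linear dimension we use the coarse dimension in an ultraproduct, as in work of Hrushovski~\cite{Hru}.

\begin{proof}
Suppose that there are counterexamples $(P_n,r_n,\cH_n,\cX_n,\xi_n)$ with $P_n\to\infty$ and $\eta_n\to0$. Fix a nonprincipal ultrafilter $\mathcal U$ and let $R$ be the ultraproduct of the rings $\Z_{r_n}$. We obtain an internal set $\cH\subseteq R$, a list $\cX$ of units $x_1=1,x_2,\ldots,x_L$ of $R$, and an element $\xi$ which is a sum of at most $L$ products $x_ix_j$.

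For a nonempty internal set $E=\prod_{\mathcal U}E_n$, put
\[
\dim E=\lim_{\mathcal U}\frac{\log\#E_n}{\log P_n}.
\]
Call an additive subgroup of $R$ \emph{admissible} if it is the union of an increasing sequence of internal sets. Its dimension is defined as the supremum of the dimensions of its internal subsets, and lies in $[0,A]$. By countable saturation, each internal subset lies in a member of any such sequence. Hence the dimension is also the limit of the dimensions along the sequence. Sums, intersections and dilates of admissible groups are admissible, and dilation by a unit preserves dimension.

For admissible $G_1,G_2$ and any $\zeta\in R$ we have
\begin{equation}\label{eq:rank}
\dim G_1+\dim G_2=\dim(\zeta G_1+G_2)+\dim\{u\in G_1:\ \zeta u\in G_2\}.
\end{equation}
Indeed, for a finite set $E$ and a homomorphism $\psi$ of abelian groups,
\begin{gather*}
\#E\le\#\psi(E)\cdot\#((E-E)\cap\ker\psi),\\
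\#\psi(E)\cdot\#(E\cap\ker\psi)\le\#(E+E).
\end{gather*}
Applying this to $\psi(u,v)=\zeta u-v$ and to products of internal sets exhausting $G_1$ and $G_2$ gives~\eqref{eq:rank}.

For admissible $M$, put
\[
\cX M=x_1M+\cdots+x_LM,\qquad \phi(M)=\dim(\cX M)-2\dim M .
\]
Then $\phi(xM)=\phi(M)$ for every unit $x$. Since $\cX(M+N)=\cX M+\cX N$ and $\cX(M\cap N)\subseteq\cX M\cap\cX N$, the case $\zeta=1$ of~\eqref{eq:rank} gives
\begin{equation}\label{eq:submod}
\phi(M+N)+\phi(M\cap N)\le\phi(M)+\phi(N).
\end{equation}

Let $G=\bigcup_k\cH^{(k)}$ and $d=\dim\cH$. As $\eta_n\to0$, we have $\dim G=d$. The group $G_0=\bigcap_ix_i^{-1}G$ has dimension at least $d-\gamma$ by hypothesis, and $\cX G_0\subseteq G$. Thus $\phi(G_0)\le-d+2\gamma$. Choose an admissible $M\subseteq G_0$ such that $\phi(M)\le\phi(G_0)$ and $\phi(M)$ is within $\gamma/L$ of the infimum of $\phi$ over admissible subgroups of $G_0$. From $\phi(M)\ge-\dim M$ we get
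\[
\dim M\ge d-2\gamma .
\]
By~\eqref{eq:submod}, for any admissible $N$ and any unit $x$,
\[
\phi(N+xM)\le\phi(N)+\phi(M)-\phi(x^{-1}N\cap M)\le\phi(N)+\gamma/L .
\]
Adding the groups $x_iM$ one at a time, we find that $\phi(\cX M)\le-d+3\gamma$. Since $\cX M\subseteq G$, it follows that
\[
\dim(\cX(\cX M))\le d+3\gamma .
\]
Now $\xi M+M\subseteq\cX(\cX M)$, so~\eqref{eq:rank} yields
\[
\dim\{u\in M:\ \xi u\in M\}\ge2(d-2\gamma)-(d+3\gamma)=d-7\gamma .
\]
As $M\subseteq G$, for some $k$ we have
\[
\dim\{u\in\cH^{(k)}:\ \xi u\in\cH^{(k)}\}>d-8\gamma .
\]
Cover $\cH_n^{(k)}\times\cH_n^{(k)}$ by at most $P_n^{2k\eta_n}$ translates of $\cH_n\times\cH_n$. Taking differences of the points $(u,\xi_nu)$ in the translate containing the most of them, we see that the last inequality also holds with $k=2$. This contradicts the choice of the counterexamples.
\end{proof}

\section{Proof of Theorem~\ref{thm:multi}}

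\subsection{Preliminaries}
We alternate multiplicative and additive convolutions, as in the method of Bourgain, Glibichuk and Konyagin~\cite{BGK}. The role of the sum-product theorem is played by Lemma~\ref{lem:growth} below.

For probability measures $\mu,\nu$ on $\Z_r$, let $\mu*\nu$ and $\mu\otimes\nu$ be the laws of $x+y$ and $xy$, where $x$ and $y$ are independent with laws $\mu$ and $\nu$. Put $\widehat\nu(t)=\sum_y\nu(y)\e_r(ty)$. Norms are taken with respect to counting measure, and $\nu$ is \emph{symmetric} if $\nu(-y)=\nu(y)$.

We need the weighted Balog--Szemer\'edi--Gowers theorem, which goes back to Bourgain and Gamburd~\cite{BG}; see~\cite[Chapter~4]{Tao}.

\begin{lem}\label{lem:BSG}
There is an absolute constant $c_0$ with the following property. Let $D\ge2$, and let $\omega$ be a symmetric probability measure on $\Z_r$ with $\|\omega*\omega\|_2\ge D^{-1}\|\omega\|_2$. Then there are a $D^{c_0}$-approximate group $\cH$ and $z\in\Z_r$ such that
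\[
\#\cH\le D^{c_0}\|\omega\|_2^{-2},\qquad \omega(\cH+z)\ge D^{-c_0}.
\]
\end{lem}

Throughout this section $r$ is a $(P,A)$-modulus. The squares have index at most $4$ in $\Z_r^*$. We choose representatives of their cosets, and write each unit as
\[
m=g(m)\rho(m)^2,
\]
where $g(m)$ is one of the representatives and $\rho(m)\in\Z_r^*$ is chosen once and for all. Let $\cP(L)$ be the set of primes in $(L,2L]$.

Fix $\gamma,\sigma>0$ and an integer $s\ge1$, and put $n=2^s$. A \emph{block} is a tuple $(L_0,\ldots,L_s)$ with $P^\sigma\le L_i<P/2$, such that the intervals $(L_i,2L_i]$ are disjoint and
\begin{equation}\label{eq:block}
L_0^n\ge P^A,\qquad (L_1\cdots L_s)^n\le P^\gamma .
\end{equation}
The \emph{measure of the block} is the law of $\rho(\ell_0)\cdots\rho(\ell_s)$, where the $\ell_i$ are independent and uniform in $\cP(L_i)$. A probability measure $\nu$ on $\Z_r$ is \emph{spread} if
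\[
\nu(z+q\Z_r)\le P^{-20\gamma}\qquad\text{for all $z\in\Z_r$ and all primes $q\mid r$}.
\]

\subsection{Growth under multiplication by square roots}
The gain $P^\gamma$ in the next lemma does not depend on how small the primes of the block are.

\begin{lem}\label{lem:growth}
There is $\eta>0$, depending only on $A,\gamma,\sigma,s$, such that the following holds for large $P$. Let $\mu$ be the measure of a block, let $\nu$ be spread, and let $\cH$ be a $P^\eta$-approximate group with $(\mu\otimes\nu)(\cH+z)\ge P^{-\eta}$ for some $z$. Then
\[
\#\cH\ge\min\{P^\gamma\|\nu\|_\infty^{-1},\ P^{-19\gamma}r\}.
\]
\end{lem}

\begin{proof}
We assume that $\#\cH<P^\gamma\|\nu\|_\infty^{-1}$ and that $\eta$ is sufficiently small.

\emph{Step 1: a grid of primes.} Let $y$ have law $\nu$. By the pigeonhole principle, there are $g_0,\ldots,g_s$ for which the event
\begin{equation}\label{eq:event}
\rho(\ell_0)\cdots\rho(\ell_s)y\in\cH+z,\qquad g(\ell_i)=g_i\quad(0\le i\le s)
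\end{equation}
has probability at least $P^{-2\eta}$.

Let $S$ run over the $n$ subsets of $\{1,\ldots,s\}$. A \emph{configuration} consists of $n+1$ primes $m_*$ and $m_S$ from $\cP(L_0)$, together with two primes $\ell_i,\ell_i'$ from $\cP(L_i)$ for each $1\le i\le s$, all chosen independently and uniformly. Let $\cY$ be the set of $y$ for which~\eqref{eq:event} holds for each of the $(n+1)n$ ways of selecting one prime of the configuration at every index $0,\ldots,s$. Applying the Cauchy inequality in $\ell_1,\ldots,\ell_s$ and then the H\"older inequality in $\ell_0$, we obtain
\[
\E\,\nu(\cY)\ge\beta,\qquad\text{where}\quad\beta=P^{-2n(n+1)\eta}.
\]
Call a configuration \emph{good} if $\nu(\cY)\ge\beta/2$ and $\ell_i\ne\ell_i'$ for all $i$. The second condition fails with probability $O(P^{-\sigma}\log P)$. Hence a configuration is good with probability at least $\beta/4$.

\emph{Step 2: a dilation which nearly preserves $\cH$.} For a good configuration, put
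\[
\theta_i=\frac{\rho(\ell_i')}{\rho(\ell_i)},\qquad
\theta_S=\prod_{i\in S}\theta_i,\qquad
t_S=\frac{\rho(m_S)}{\rho(m_*)}.
\]
Since $\cY$ is nonempty, the conditions on $g$ in~\eqref{eq:event} show that $\theta_i^2=\ell_i'/\ell_i$ and $t_S^2=m_S/m_*$ in $\Z_r$.

Let $\cX$ consist of $1$ and all the elements $t_S$ and $t_S\theta_S$, and let $x_*=\rho(m_*)\rho(\ell_1)\cdots\rho(\ell_s)$. Then $xx_*\cY\subseteq\cH+z$ for $x\in\cX$. So, for any $y_0\in\cY$, every $h\in x_*(\cY-y_0)$ satisfies $xh\in\cH^{(2)}$ for all $x\in\cX$. Moreover,
\[
\#\cY\ge\tfrac12\beta\|\nu\|_\infty^{-1}\ge P^{-2\gamma}\#\cH .
\]
We apply Lemma~\ref{lem:Plun}, with $2\gamma$ in place of $\gamma$ and $L=2n+1$, to
\[
\xi=\sum_St_S\cdot t_S\theta_S=m_*^{-1}\sum_Sm_S\theta_S .
\]
It gives
\begin{equation}\label{eq:overlap}
\#\{h\in\cH^{(2)}:\ \xi h\in\cH^{(2)}\}\ge P^{-16\gamma}\#\cH .
\end{equation}

\emph{Step 3: the distribution of $\xi$.} We claim that for each $\xi_0\in\Z_r$,
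\begin{equation}\label{eq:xi}
\Pr(\text{the configuration is good and }\xi=\xi_0)\le P^{2\gamma}/r .
\end{equation}
Fix values of $m_*,\ell_i,\ell_i'$ which occur in a good configuration. The $2s$ primes $\ell_i,\ell_i'$ are distinct, so
\[
\mathcal O=\Z\left[\sqrt{\ell_1\ell_1'},\ldots,\sqrt{\ell_s\ell_s'}\right]
\]
is an order in a number field of degree $n$, and the products of distinct generators form a basis of it. Thus $\sqrt{\ell_i\ell_i'}\mapsto\ell_i\theta_i$ defines a surjective ring homomorphism $\mathcal O\to\Z_r$.

Suppose that two distinct vectors $(m_S)$ give the same $\xi$, and let $(k_S)$ be their difference. Then
\[
\alpha=\sum_Sk_S\prod_{i\notin S}\ell_i\prod_{i\in S}\sqrt{\ell_i\ell_i'}
\]
is a nonzero element of the kernel. Therefore
\[
r\le\#(\mathcal O/\alpha\mathcal O)=|\operatorname{Nm}\alpha|
\le\left(n^2L_1\cdots L_s\max_S|k_S|\right)^n .
\]
By~\eqref{eq:block}, we have $\max_S|k_S|\ge k_0$, where $k_0=n^{-2}(rP^{-\gamma})^{1/n}\le L_0$. So at most $(2L_0/k_0)^n\ll L_0^nP^\gamma/r$ vectors $(m_S)$ give $\xi=\xi_0$. Since $\#\cP(L_0)\gg L_0/\log P$, this proves~\eqref{eq:xi}.

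\emph{Step 4: averaging.} For some unit $x$ we have $\nu(x^{-1}(\cH+z))\ge P^{-\eta}$. As $\nu$ is spread, $\cH$ meets at least $P^{20\gamma-\eta}$ residue classes modulo each prime $q\mid r$. Hence
\[
\#(\cH^{(2)}\cap q\Z_r)\le P^{-20\gamma+\eta}\#\cH^{(3)}\le P^{-20\gamma+3\eta}\#\cH .
\]
We average~\eqref{eq:overlap} over good configurations, using this bound for the nonunits $h$ and~\eqref{eq:xi} for the units. The result is
\[
\tfrac14\beta P^{-16\gamma}\#\cH\le2P^{-20\gamma+3\eta}\#\cH+P^{2\gamma+2\eta}(\#\cH)^2/r .
\]
For small $\eta$ this implies $\#\cH\ge P^{-19\gamma}r$.
\end{proof}

\begin{lem}\label{lem:flat}
There is an integer $k\ge1$, depending only on $A,\gamma,\sigma,s$, such that the following holds for large $P$. If $\mu$ is the measure of a block and $\nu$ is symmetric and spread, then $\nu'=(\mu\otimes\nu)^{*2^k}$ is symmetric and spread, and
\[
\|\nu'\|_\infty\le\max\{P^{-\gamma/2}\|\nu\|_\infty,\ P^{20\gamma}/r\}.
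\]
\end{lem}

\begin{proof}
Symmetry is clear. The measure $\nu'$ is spread because it is an average of translates of dilates of $\nu$ by units.

Take $\eta\le\gamma/2$ as in Lemma~\ref{lem:growth}, and $k\ge c_0A/\eta$. The measures $\omega_j=(\mu\otimes\nu)^{*2^j}$ satisfy $P^{-A}\le\|\omega_j\|_2\le1$. Hence $\|\omega_{j+1}\|_2\ge P^{-A/k}\|\omega_j\|_2$ for some $0\le j<k$. By Lemma~\ref{lem:BSG}, there is a $P^\eta$-approximate group $\cH$ with $\#\cH\le P^\eta\|\omega_j\|_2^{-2}$, some translate of which has $\omega_j$-measure at least $P^{-\eta}$. Since $\omega_j$ is an average of translates of $\mu\otimes\nu$, Lemma~\ref{lem:growth} applies to $\cH$. It remains to note that
\[
\|\nu'\|_\infty\le\|\omega_{j+1}\|_\infty\le\|\omega_j\|_2^2\le P^\eta/\#\cH .\qedhere
\]
\end{proof}

\subsection{Concluding the argument}
Put $\gamma=\sigma_2/44$ and $B=\lceil2A/\gamma\rceil$. We select $B$ disjoint groups of indices from $\{3,4,\ldots\}$ as follows. For each group, take an unused index $j_0$, then $s\ge1$ with $2^s\sigma_{j_0}\ge A$, and then $s$ further unused indices $j$ with $s2^s\sigma_{j-1}\le\gamma$. Let $J$ be the largest index selected, and put $\sigma=\sigma_J$.

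Cover each $(P^{\sigma_j},P^{\sigma_{j-1}}]$ by $O(\log P)$ subintervals $(L,2L]$. Split $\alpha_j$ into pieces supported on one subinterval and on one value $g_j$ of $g(\ell_j)$. It suffices to save a power of $P$ in each of the resulting $O((\log P)^J)$ sums. In such a sum, every group of indices gives a block, and
\[
K_{r,\lambda}(k\ell_1\cdots\ell_J)=\sum_{z^2=kg_1\cdots g_J}\e_r\left(\lambda z\rho(\ell_1)\cdots\rho(\ell_J)\right).
\]
There are at most four values of $z$, and all are units. We fix $z$ and the primes $\ell_j$, $j\ge3$, which belong to no group, and absorb them into $\lambda$.

Let $X_1,\ldots,X_B$ be independent, with the measures $\mu_1,\ldots,\mu_B$ of the blocks as their laws. It now suffices to bound
\[
\Sigma=\E_{X_1,\ldots,X_B}\left|\E_{\ell_1,\ell_2}\,\beta_1(\ell_1)\beta_2(\ell_2)
\e_r\left(\lambda\rho(\ell_1)\rho(\ell_2)X_1\cdots X_B\right)\right|,
\]
where $|\beta_1|,|\beta_2|\le1$ and $\ell_1,\ell_2$ are uniform in sets $\cP(L)$ with $P^{\sigma_2}\le L<P/2$.

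Let $W$ be the difference of two independent copies of $\rho(\ell_1)$, and let $\nu_0$ be the law of the corresponding difference for $\rho(\ell_2)$. Modulo a prime $q\mid r$, the map $\rho$ is at most four-to-one on primes below $P$. Hence both $W$ and $\nu_0$ give mass at most $P^{-\sigma_2/2}=P^{-22\gamma}$ to each class modulo $q$. In particular, $\nu_0$ is symmetric and spread.

Define $\nu_i=(\mu_i\otimes\nu_{i-1})^{*2^{k_i}}$, with $k_i$ given by Lemma~\ref{lem:flat}. By the choice of $B$, we have $\|\nu_B\|_\infty\le P^{20\gamma}/r$. Put
\[
\Sigma_i=\E\,\widehat\nu_i(\lambda WX_{i+1}\cdots X_B),\qquad0\le i\le B .
\]
The H\"older inequality, followed by the Cauchy inequality in $\ell_1$ and in $\ell_2$, gives $\Sigma^4\le\Sigma_0$. All the $\widehat\nu_i$ are real and
\[
\widehat\nu_i(t)=\left(\E\,\widehat\nu_{i-1}(tX_i)\right)^{2^{k_i}},
\]
so $\Sigma_{i-1}^{2^{k_i}}\le\Sigma_i$ by convexity. Finally, the Cauchy inequality and the Parseval identity give
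\[
\Sigma_B^2\le P^{-22\gamma}\sum_{t\in\Z_r}|\widehat\nu_B(t)|^2
\le P^{-22\gamma}r\|\nu_B\|_\infty\le P^{-2\gamma}.
\]
Thus $\Sigma$ is at most a fixed negative power of $P$, as required. \qed

\section{Proof of Theorem~\ref{thm:aver}}

\subsection{Preliminary transformations}
After splitting the range of $n$ into $O(1)$ intervals and changing $b$, we may assume that $P\le Q/3$ is an integer. Put
\[
T=\left\lfloor(P^3/Q^2)^{1/11}\right\rfloor .
\]
We may assume that $T\ge10$, as otherwise the bound is trivial. Set
\[
U=P/T^2,\qquad V=P/T^4,\qquad X=PUV .
\]
We repeatedly use that $T^{11}\le P^3/Q^2\le P^2/Q\le P$.

For each $q\in(Q,2Q]$, fix $a_q,b_q,\lambda_q$ with $q\nmid a_q\lambda_q$, and put
\[
K_q(n)=K_{q,\lambda_q}(a_qn+b_q),\qquad \Sigma_q(f)=\sum_{n\le P}f(n)K_q(n).
\]
All weights are extended by zero outside $[1,P]$. We show below that
\begin{equation}\label{eq:goal}
\sum_q|\Sigma_q(f)|\le PT^{-1/4}Q^{1+o(1)},
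\end{equation}
provided that $|f|\le1$ and
\begin{equation}\label{eq:unif}
\sup_{\theta\in\mathbb R}\left|\sum_nf(n)\e(n\theta)\right|\ll Q^{1/2}\log Q .
\end{equation}

This suffices. Indeed, given any $f$ with $|f|\le1$, choose $\zeta_q$ of modulus $1$ with $\zeta_q\Sigma_q(f)=|\Sigma_q(f)|$, and put $f^*=(4Q)^{-1}\sum_q\overline{\zeta_q}K_q$ on $[1,P]$. Then $|f^*|\le1$. By the evaluation of Gauss sums, the coefficients of $K_q$ in the basis $\e_q(tn)$ have modulus at most $q^{-1/2}$. Hence the restriction of each $K_q$ to $[1,P]$ satisfies~\eqref{eq:unif}, and so does $f^*$. By the Cauchy inequality,
\[
\left(\sum_q|\Sigma_q(f)|\right)^2\le16PQ^2\sum_n|f^*(n)|^2\le4PQ\sum_q|\Sigma_q(f^*)| ,
\]
and~\eqref{eq:goal} for $f^*$ gives the theorem.

\subsection{Progressions of square roots}
Let
\begin{align*}
\cB&=\{(n,u,v)\in\Z^3:\ |n|\le P,\ 0<u\le U,\ V<v\le2V\},\\
\cB_q&=\{(n,u,v)\in\cB:\ u^2-4nv\equiv4a_q^{-1}b_qv\bmod q\}.
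\end{align*}
Then $\#\cB\ll X$, and $0<ju+j^2v\le P$ on $\cB$ for $1\le j\le T$. Define
\[
\Phi(n,u,v)=\sup_{\theta\in\mathbb R}\left|\frac1T\sum_{j=1}^Tf(n+ju+j^2v)\e(j\theta)\right|\le1 .
\]
This function does not depend on $q$. We claim that
\begin{equation}\label{eq:cover}
\frac{UV}Q|\Sigma_q(f)|\ll\sum_{\mathbf z\in\cB_q}\Phi(\mathbf z)+\frac{X\log Q}{QT}.
\end{equation}

Drop the subscripts of $a_q,b_q,\lambda_q$. Let $\cY$ be the set of $y\in\F_q$ with $y^2=am+b$ for some $1\le m\le P$. Put $F(y)=f(m)\e_q(\lambda y)$ on $\cY$ and $F=0$ elsewhere. Thus $\#\cY\le2P$ and $\Sigma_q(f)=\sum_yF(y)$.

Let $\cT$ be the set of $(x,h)\in\F_q^2$ such that
\[
x^2=an+b,\qquad2xh=au,\qquad h^2=av
\]
for some $(n,u,v)\in\cB$. This triple is unique, lies in $\cB_q$, and arises from at most two pairs. For $1\le j\le T$,
\begin{equation}\label{eq:prog}
F(x+jh)=f(n+ju+j^2v)\e_q(\lambda x+\lambda hj).
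\end{equation}

For $y\in\cY\setminus\{0\}$, the number $R_j(y)$ of $(x,h)\in\cT$ with $x+jh=y$ equals the number of solutions to
\[
(u+2jv)^2\equiv4a^{-1}y^2v\bmod q,\qquad0<u\le U,\quad V<v\le2V .
\]
Indeed, a solution determines $h=a(u+2jv)/(2y)$, and the condition $|n|\le P$ is automatic, since $n=m-ju-j^2v$. Also $R_j(0)=0$.

Let $R^\pm(\alpha)$ count the solutions to $w^2\equiv\alpha v\bmod q$ with $V<v\le2V$ and $w\in I^\pm$, where $I^-=(4U/T,U]$ and $I^+=(0,U+4U/T]$. For $y\ne0$ we have
\[
R^-(4a^{-1}y^2)\le R_j(y)\le R^+(4a^{-1}y^2).
\]
The mean of $R^\pm$ on $\F_q^*$ is $(1+O(1/T))UV/q$. The sum over $\F_q^*$ of the squared deviations from this mean equals
\[
\frac1{q-1}\sum_{\chi\ne\chi_0}\left|\sum_{w\in I^\pm}\chi^2(w)\right|^2\left|\sum_{V<v\le2V}\chi(v)\right|^2\ll U^2\log^2q .
\]
Here we have used the P\'olya--Vinogradov inequality for the quadratic character. For the other characters we have used the Cauchy inequality and the bound of Ayyad, Cochrane and Zheng~\cite{ACZ},
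\[
\frac1{q-1}\sum_{\chi\ne\chi_0}\left|\sum_{w\in I}\chi(w)\right|^4\ll(\#I)^2\log^2q,
\]
which holds for any interval $I$ of integers. Consequently,
\[
\sum_{y\in\cY}\left|R_j(y)-\frac{UV}q\right|\ll\frac X{QT}+P^{1/2}U\log Q\ll\frac{X\log Q}{QT}.
\]
Hence
\[
\frac{UV}q\Sigma_q(f)=\sum_{(x,h)\in\cT}F(x+jh)+O\left(\frac{X\log Q}{QT}\right).
\]
Averaging over $j$ and using~\eqref{eq:prog}, we obtain~\eqref{eq:cover}.

\subsection{Bounding the overlaps}
We show that the sets $\cB_q$ are nearly disjoint by estimating their pairwise intersections, as in C\'ordoba's argument~\cite{Cor} for the Kakeya problem.

For $\mathbf z=(n,u,v)\in\cB$, put $\Delta=u^2-4nv$ and $d(\mathbf z)=\gcd(\Delta,v)$. Note that $|\Delta|\le9PV$. When $\gcd(\Delta,v)=d$, the congruence $u^2\equiv\Delta\bmod v$ has at most $d^{1/2}Q^{o(1)}$ solutions modulo $v$. So such a pair $(\Delta,v)$ comes from at most $T^2d^{1/2}Q^{o(1)}$ triples.

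Let $r=\operatorname{lcm}(q,q')$, and consider $\mathbf z\in\cB_q\cap\cB_{q'}$ with $d(\mathbf z)=d$. Since $d\le2V<Q$, the coprime pairs $(\Delta/d,v/d)$ satisfy one fixed congruence $\Delta/d\equiv cv/d\bmod r$. The determinant of two distinct such pairs is therefore a nonzero multiple of $r$. Hence the ratios $\Delta/v\in[-9P,9P]$ are separated by at least $rd^2/(4V^2)$. It follows that
\begin{equation}\label{eq:inter}
\#\{\mathbf z\in\cB_q\cap\cB_{q'}:\ d(\mathbf z)=d\}
\le\left(T^2d^{1/2}+\frac X{rd^{3/2}}\right)Q^{o(1)}.
\end{equation}

Taking $q'=q$, we see that the number of $\mathbf z\in\cB_q$ with $d(\mathbf z)>T^2$ is at most
\begin{equation}\label{eq:large d}
\left(T^2V^{3/2}+\frac X{QT}\right)Q^{o(1)}\le\frac X{QT}Q^{o(1)}.
\end{equation}
Put $M(\mathbf z)=\#\{q:\ \mathbf z\in\cB_q\}$ if $d(\mathbf z)\le T^2$, and $M(\mathbf z)=0$ otherwise. Summing~\eqref{eq:inter} over $q$, $q'$ and $d\le T^2$ gives
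\begin{equation}\label{eq:M}
\sum_{\mathbf z\in\cB}M(\mathbf z)^2\le(Q^2T^5+X)Q^{o(1)}\le XQ^{o(1)}.
\end{equation}

\subsection{Concluding the argument}
Write $f_j=f(n+ju+j^2v)$. The Cauchy inequality, applied to the coefficients of the square of the trigonometric polynomial defining $\Phi$, gives
\[
\Phi(n,u,v)^4\le\frac2{T^3}\sum_{\substack{1\le j_1,\ldots,j_4\le T\\ j_1+j_2=j_3+j_4}}f_{j_1}f_{j_2}\overline{f_{j_3}f_{j_4}} .
\]
We sum this over $\cB$. The $O(T^2)$ quadruples with a repeated entry contribute $O(X/T)$.

For distinct $j_1,\ldots,j_4$, choose a prime $\ell\in(3P,6P]$ and regard $f$ as a function on $\F_\ell$. The indicator of $\cB\subseteq\F_\ell^3$ is a combination of additive characters whose coefficients have total modulus $O(\log^3Q)$. Put $y_i=n+j_iu+j_i^2v$. Then $y_1,y_2,y_3$ are coordinates on $\F_\ell^3$. By Lagrange interpolation, $y_4$ is a linear combination of them with all three coefficients nonzero.

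By Fourier inversion in $y_4$, the sum of $f_{j_1}f_{j_2}\overline{f_{j_3}f_{j_4}}$ over $\F_\ell^3$, twisted by any additive character, is an average over $t\in\F_\ell$ of a product of four Fourier transforms of $f$ or $\overline f$. Each is evaluated at a nonconstant linear function of $t$. We bound two factors by~\eqref{eq:unif} and the other two by the Cauchy inequality and the Parseval identity. This gives $O(PQ\log^2Q)$. Hence
\[
\sum_{\mathbf z\in\cB}\Phi(\mathbf z)^4\ll X/T+PQ\log^5Q\le XT^{-1}Q^{o(1)}.
\]
Together with~\eqref{eq:M} and the H\"older inequality, this yields
\[
\sum_{\mathbf z\in\cB}M(\mathbf z)\Phi(\mathbf z)\le XT^{-1/4}Q^{o(1)}.
\]
Summing~\eqref{eq:cover} over $q$ and using~\eqref{eq:large d}, we obtain~\eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}
Fix $\eps$ and $\delta$. There are at most $P^{2/\eps}$ pairs $(q,\lambda)$ in total, so we may assume that $P$ is large. Changing notation, we write the argument of $K_{q,\lambda}$ as $t(ap+b)$, where $t=\pm1$ and $a\ge1$.

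Let $\tau\in(0,1)$ be a sufficiently small absolute multiple of $\delta$, and put
\[
A=2/\eps,\qquad\sigma_0=1/4,\qquad\sigma_j=\tau2^{-j}\sigma_{j-1}\quad(j\ge1).
\]
Let $\cL_j$, $J$ and $\eta$ be as in Theorem~\ref{thm:multi}, and set
\[
\kappa=\min\left\{\frac{\sigma_J}{100},\frac\eta{6J+8}\right\},\qquad z=P^\kappa .
\]
As $1\le a,|b|\le z$, no prime of $\cL_1,\ldots,\cL_J$ divides $ab$.

We restrict to typical factorisations, in the manner of Matom\"aki and Radziwi{\l\l}~\cite{MR}. Call a prime $p\in(z,P]$ \emph{typical} if $ap+b$ has a prime factor in each of $\cL_1,\ldots,\cL_J$.

Sieve the integers up to $P$ by the class $0$ modulo all primes up to $P^{1/4}$, and also by the nonzero class $-b/a$ modulo the primes in $\cL_j$. The upper bound sieve~\cite[Theorem~2.2]{HR} and Mertens' formula show that the number of $p\le P$ for which $ap+b$ has no prime factor in $\cL_j$ is
\[
O\left(\frac{\sigma_j}{\sigma_{j-1}}\pi(P)+P^{1/4}\right),
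\]
with an absolute implied constant. By the choice of $\tau$, all but $\delta\pi(P)/4$ primes $p\le P$ are typical.

\subsection{A majorant for the typical primes}
Let $\vartheta_d$, $d\le z$, be the Selberg weights, see~\cite[Chapter~3]{HR}. They are real and satisfy
\[
\vartheta_1=1,\qquad|\vartheta_d|\le1,\qquad
\sum_{d_1,d_2\le z}\frac{\vartheta_{d_1}\vartheta_{d_2}}{[d_1,d_2]}\le\frac1{\log z}.
\]
Let $\varphi(u)=2-u$ for $0<u<2$ and $\varphi(u)=0$ otherwise. Put $X=2aP$ and, for $n\in\Z$,
\[
w(n)=\varphi\left(\frac{an+b}X\right)\Biggl(\sum_{\substack{d\mid n\\ d\le z}}\vartheta_d\Biggr)^2\prod_{j=1}^J\#\{\ell\in\cL_j:\ \ell\mid an+b\}.
\]
Then $w\ge0$, and $w(p)\ge1$ for typical $p$.

The support of $w$ lies in an interval of length $4P$, and $\ell_1\cdots\ell_J\le P^{1/2}$ for $\ell_j\in\cL_j$. Bounding $\varphi$ by $2$ and then expanding the square, we obtain
\begin{equation}\label{eq:diag}
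\sum_nw(n)\ll\sum_{\ell_1,\ldots,\ell_J}\left(\frac P{\ell_1\cdots\ell_J\log z}+z^2\right)\ll\pi(P).
\end{equation}

On the support of $w$ we have $an+b=k\ell_1\cdots\ell_J$ with $1\le k\le4zP^{1-\sigma_1}<P$. In particular, $an+b$ is coprime to every $(P,A)$-modulus $r$. For such $r$ and $\gcd(\lambda,r)=1$,
\begin{equation}\label{eq:expand}
\begin{split}
&\sum_nw(n)K_{r,\lambda}(t(an+b))\\
&\quad=\sum_{d_1,d_2\le z}\vartheta_{d_1}\vartheta_{d_2}\sum_{k<P}\
\sideset{}{'}\sum_{\ell_1,\ldots,\ell_J}
\varphi\left(\frac{k\ell_1\cdots\ell_J}X\right)K_{r,\lambda}(tk\ell_1\cdots\ell_J),
\end{split}
\end{equation}
where the dash indicates the condition $k\ell_1\cdots\ell_J\equiv b\bmod a[d_1,d_2]$.

We remove this condition by fixing the class of each $\ell_j$ modulo $a[d_1,d_2]$, which can be done in at most $z^{3J}$ ways. We then separate the variables by the formula
\[
\varphi(u)=\frac1{2\pi i}\int_{\Re s=1}\frac{2^{s+1}u^{-s}}{s(s+1)}\,ds,\qquad u>0 .
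\]
Theorem~\ref{thm:multi} applies to the sums over $\ell_1,\ldots,\ell_J$, uniformly in $s$. Hence
\begin{equation}\label{eq:off}
\sum_nw(n)K_{r,\lambda}(t(an+b))\ll z^{3J+2}XP^{-\eta}\log P\ll P^{1-\eta/2}.
\end{equation}

\subsection{Counting the exceptional pairs}
We conclude with the duality argument of Hal\'asz and Montgomery. Since $K_{q,\lambda}=K_{q,-\lambda}$, it suffices to count the exceptional pairs with $1\le\lambda<q/2$. List them as $(q_i,\lambda_i)$, $1\le i\le E$, and put
\[
F_i(n)=\pm K_{q_i,\lambda_i}(t(an+b)).
\]
As $|F_i|\le2$, the signs can be chosen so that the sum of each $F_i$ over the typical primes is at least $\delta\pi(P)/2$. By the Cauchy inequality,
\begin{equation}\label{eq:HM}
\left(\frac{E\delta\pi(P)}2\right)^2\le\pi(P)\sum_{i,j=1}^E\sum_nw(n)F_i(n)F_j(n).
\end{equation}

For $q\ne q'$, the Chinese remainder theorem gives
\[
K_{q,\lambda}(m)K_{q',\lambda'}(m)=K_{qq',\lambda q'+\lambda'q}(m).
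\]
For $q\nmid m$ we also have
\[
K_{q,\lambda}(m)K_{q,\lambda'}(m)=K_{q,\lambda+\lambda'}(m)+K_{q,\lambda-\lambda'}(m).
\]
When $i\ne j$, the moduli arising in this way are $(P,A)$-moduli and the frequencies are coprime to them. So~\eqref{eq:off} bounds the terms of~\eqref{eq:HM} with $i\ne j$, while~\eqref{eq:diag} bounds those with $i=j$. Therefore
\[
E^2\ll E+E^2P^{-\eta/2}\log P ,
\]
and $E\ll1$ for large $P$. \qed

\section{Proofs of the corollaries}

By the Erd\H os--Tur\'an inequality~\cite[Chapter~2, Theorem~2.5]{KN}, for integers $1\le L<q$ we have
\begin{equation}\label{eq:ET}
N_{a,b}(H,P;q)-\frac Hq\#\cR_{a,b}(P;q)\ll\frac{\pi(P)}L+\sum_{\lambda=1}^L\frac{|S_{a,b,\lambda}(P;q)|}\lambda .
\end{equation}

\subsection{Proof of Corollary~\ref{cor:distr}}
Let $\delta_1>0$ be small. Apply Theorem~\ref{thm:main}, with parameters $\eps/2$ and $\delta_1$, at each large $P_j=(1+\delta_1)^j\le Q$. This excludes $O(\log Q)$ primes in total.

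Let $q\le Q$ be any other large prime, and let $q^\eps\le P\le q$. Choose $j$ with $P_j\le P<P_{j+1}$. Then $q^{\eps/2}\le P_j\le q$, and $\pi(P)-\pi(P_j)\le2\delta_1\pi(P)$ by the prime number theorem. Hence $|S_{a,b,\lambda}(P;q)|\le5\delta_1\pi(P)$ for all $1\le\lambda<q$. It remains to use~\eqref{eq:ET} with $L=\lceil1/\delta_1\rceil$ and to take $\delta_1$ small in terms of $\delta$. \qed

\subsection{Proof of Corollary~\ref{cor:every}}
Take $C=C(\eps,\delta/2)$ to be an integer, and put $c=(C+1)^{-2}/8$ and $R=\#\cR_{a,b}(P;q)$. Suppose that the bound fails for some $\lambda$. Then $R>\delta\pi(P)$ and, by the Cauchy inequality,
\[
\sum_{x\in\cR_{a,b}(P;q)}\sin^2(2\pi\lambda x/q)\le R-\frac{S_{a,b,\lambda}(P;q)^2}R\le2cR .
\]
Since $|\sin j\theta|\le j|\sin\theta|$, for $1\le j\le C+1$ we get
\[
S_{a,b,2j\lambda}(P;q)\ge(1-4cj^2)R\ge R/2>\delta\pi(P)/2 .
\]
These $C+1$ frequencies are distinct and nonzero modulo $q$, which contradicts Theorem~\ref{thm:main}. \qed

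\subsection{Proof of Corollary~\ref{cor:power}}
Apply Theorem~\ref{thm:aver} to the indicator function of the primes. Since $3/88>1/30$, all but $O(Q^{1-\eps/60})$ primes $q\in(Q,2Q]$ satisfy $|S_{a,b,\lambda}(P;q)|\le PQ^{-\eps/60}$ whenever $q\nmid a\lambda$. Now use~\eqref{eq:ET} with $L=q-1$, together with~\eqref{eq:Kar}. \qed

\begin{rem}\label{rem:count}
The recent preprint~\cite{OAI} asserts that no Dirichlet $L$-function vanishes for $\Re s>7/8$. Nothing above depends on this. Granting it, one may replace $\#\cR_{a,b}(P;q)$ by $\pi(P)$ in Corollary~\ref{cor:distr}.

Indeed, their difference is $\sum_{p\le P}\left(\frac{ap+b}q\right)$. We apply~\eqref{eq:HM} to these Legendre symbols, so we need to bound~\eqref{eq:expand} with $K_{r,\lambda}$ replaced by the Jacobi symbol modulo $r=qq'$. Fix all variables except $\ell_1$, and put $Y=2X/(k\ell_2\cdots\ell_J)$. The sum over $\ell_1$ is empty unless $Y\ge P^{\sigma_1}$. Its part in each reduced class modulo $a[d_1,d_2]$ is $O(Y^{7/8}\log^2P)$, by the zero-free half-plane and partial summation, because all the characters involved are nonprincipal. The total is $O(z^6P^{1-\sigma_1/8}\log^3P)$. This saves a power of $P$, and the rest of the argument is unchanged.
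\end{rem}

\end{document}
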